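# A short proof of Ram's classification of calibrated representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram classified the irreducible calibrated modules of an affine Hecke algebra by placed skew shapes and constructed them by Young's seminormal formulas. His proof depends on a separate classification of the irreducible modules in rank two. We give a direct proof. One identity computes the failure of the braid relation in the seminormal form. The skew shape condition says exactly that this failure vanishes, so its necessity and sufficiency are proved together. The proof works whenever $q^2\ne\pm1$.

## 1. The theorem

Let $R$ be a reduced irreducible root system with simple roots $\alpha_1,\dots,\alpha_n$, Weyl group $W$ and weight lattice $\Lambda$. Let $A$ be the complex group algebra of $\Lambda$, with basis $X^\lambda$. Fix $q\in\mathbb C^*$ with $q^2\neq\pm1$. For $\beta\in R$ and $f\in A$ put
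$$\kappa=q-q^{-1},\qquad \delta_\beta=1-X^{-\beta},\qquad \partial_\beta f=\frac{f-s_\beta f}{\delta_\beta}\in A .$$
The affine Hecke algebra $\tilde H$ is generated by $A$ and $T_1,\dots,T_n$, subject to
$$fT_i=T_i\,(s_if)+\kappa\,\partial_{\alpha_i}f,\qquad T_i^2=\kappa T_i+1, \tag{1}$$
and the braid relations. The elements $T_wX^\lambda$ form a basis of $\tilde H$ [L].

A *weight* is an algebra homomorphism $t:A\to\mathbb C$, and $(wt)(f)=t(w^{-1}f)$. A finite-dimensional module $M$ is *calibrated* if it is the sum of its weight spaces $M_t=\{v: fv=t(f)v \text{ for all } f\in A\}$.

Call a root $\beta$ *singular* for $t$ if $t(X^\beta)=1$, and *critical* for $t$ if $t(X^\beta)=q^{\pm2}$. Let $Z(t)$ and $P(t)$ be the sets of positive singular and positive critical roots. Write $R(w)=\{\beta>0:w\beta<0\}$. For $J\subseteq P(t)$ set
$$\mathcal F^{(t,J)}=\{w\in W: R(w)\cap Z(t)=\emptyset,\ R(w)\cap P(t)=J\}.$$
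If this set is nonempty, $(t,J)$ is a *placed shape* and the elements of the set are its *standard tableaux*.

Let $R_{ij}$ be the subsystem with simple roots $\alpha_i,\alpha_j$, and let $W_{ij}$ be its Weyl group. A placed shape is *skew* if every weight $wt$ with $w\in\mathcal F^{(t,J)}$ satisfies:

* **(S1)** No simple root is singular.
* **(S2)** For each pair $i\neq j$, the set $R_{ij}^+$ contains either no singular root or at least three critical roots.

The original paper [R1] assumes that $q$ is not a root of unity and phrases the condition differently. There a weight $x$ is *calibratable for $R_{ij}$* in either of two cases:

* No root of $R_{ij}$ is singular for $x$.
* $R_{ij}$ has type $C_2$ or $G_2$, say with $\alpha_i$ long and $\alpha_j$ short; neither $\alpha_i$ nor $\alpha_j$ is singular for $x$; and some $y\in W_{ij}x$ has $y(X^{\alpha_i})=q^2$ and $y(X^{\alpha_j})=1$.

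In rank one this requirement is to be read as (S1).

**Theorem** (Ram [R1, Theorems 3.1 and 4.5], [R2, §3]).

**(a)** *Let $(t,J)$ be skew. On the space $\tilde H^{(t,J)}$ with basis $\{v_w:w\in\mathcal F^{(t,J)}\}$, the formulas*
$$fv_w=(wt)(f)\,v_w,\qquad T_iv_w=c\,v_w+(q^{-1}+c)\,v_{s_iw},\qquad c=\frac{\kappa}{(wt)(\delta_{\alpha_i})}, \tag{2}$$
*define an irreducible calibrated $\tilde H$-module with one-dimensional weight spaces. Here $v_u=0$ for $u\notin\mathcal F^{(t,J)}$.*

**(b)** *Let $M$ be an irreducible calibrated $\tilde H$-module. Its weights lie in one $W$-orbit, its central character. Choose any $t$ in that orbit, write any weight of $M$ as $ut$ with $R(u)\cap Z(t)=\emptyset$, and put $J=R(u)\cap P(t)$. Then $(t,J)$ is skew and $M\cong\tilde H^{(t,J)}$. For fixed $t$, different sets $J$ give nonisomorphic modules.*

**(c)** *If $q$ is not a root of unity, a placed shape $(t,J)$ is skew if and only if every $wt$ with $w\in\mathcal F^{(t,J)}$ is calibratable for every $R_{ij}$.*

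The normalization of $u$ in (b) is implicit in [R1].

### Earlier proofs

In [R1], the braid relations for (2) are proved with intertwiners when $R_{ij}$ has no singular root. The remaining cases are checked on a list of matrices of types $C_2$ and $G_2$. The necessity of the skew condition is read off from a separate paper [R3], which classifies the irreducible modules in rank two using, among other things, Kato's irreducibility criterion.

The published version [R2] introduces the counting form of the condition and allows $q^2\ne\pm1$. It also appeals to the tables of [R3], remarking that the methods extend to roots of unity. The rank two classification at roots of unity was worked out by Davis [Da]. There are analogues for graded Hecke algebras by Kriloff and Ram [KrR], and for unequal parameters by Parkinson [P] and by Daugherty and Ram [DR]. These too use explicit rank two representations. I know of no earlier proof of the theorem for all root systems that avoids them.

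### What is new

The theorem is Ram's. The proof given here is simpler in two ways.

1. A single formula, (8) below, replaces both the matrix checks and the classification of rank two modules. It also explains the number three in (S2).
2. A single submodule argument (§4) gives multiplicity one, the set of weights and the seminormal basis together. It replaces the separate arguments of [R1, Propositions 4.1–4.3].

We use only the basis $T_wX^\lambda$ and textbook facts about reflection groups. No principal series modules appear, and roots of unity need no separate treatment.

The intertwiners and their braid relations are classical [L]. The device of replacing a singular intertwiner by $T_i$ is used by Cherednik [C]. Braid relations with a divided difference as correction term are familiar from Khovanov–Lauda–Rouquier algebras, where Kleshchev and Ram [KlR] used them to classify homogeneous modules in simply laced type. Denomme [De] gives corrected braid relations for localized affine Hecke algebras of any type. Lemma 4 is an identity of this kind. We prove it *before imposing the braid relations*, so that it constructs modules as well as ruling them out.

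## 2. Everything except the braid relations

**Lemma 1.**

(a) *Each element of $Wt$ equals $wt$ for exactly one $w$ with $R(w)\cap Z(t)=\emptyset$.*

(b) *If $u\in\mathcal F^{(t,J)}$, then $\mathcal F^{(t,J)}=\mathcal F^{(ut,\emptyset)}u$. This set is connected under the steps $w\to s_iw$.*

*Proof.* (a) We first recall why the stabilizer of $t$ is the Weyl group of the system $R_t$ of singular roots, a theorem of Steinberg. Write $t(X^\lambda)=e^{2\pi\sqrt{-1}\langle\lambda,\xi\rangle+\langle\lambda,\eta\rangle}$ with $\xi,\eta$ real. The dual of $\Lambda$ is the coroot lattice $Q^\vee$. So the stabilizer consists of the linear parts of those elements of $W\ltimes Q^\vee$ that fix both $\xi$ and $\xi+\eta$. In an affine reflection group, the pointwise stabilizer of a set is generated by reflections [B, V.3.3]. A reflection with linear part $s_\beta$ fixing both points exists exactly when $\beta\in R_t$.

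The stabilizer therefore permutes the positive systems of $R_t$ simply transitively. The condition $R(w)\cap Z(t)=\emptyset$ says that the positive system $w^{-1}R^+\cap R_t$ equals $Z(t)$. This proves (a).

(b) We have $wu\in\mathcal F^{(t,J)}$ if and only if $wu\beta$ and $u\beta$ have the same sign for every root $\beta$ that is singular or critical for $t$. These $u\beta$ are exactly the roots that are singular or critical for $ut$, which gives the equality. The set $\mathcal F^{(ut,\emptyset)}$ is closed under length-decreasing steps $w\to s_iw$, because they shrink $R(w)$. So each of its elements is connected to $1$. ∎

Let $\hat H$ be the algebra defined like $\tilde H$ but **without the braid relations**. Put
$$\phi_i=T_i\delta_{\alpha_i}-\kappa,\qquad e_\beta=q-q^{-1}X^{-\beta},\qquad D_\beta=e_\beta e_{-\beta}=q^2+q^{-2}-X^\beta-X^{-\beta}.$$
Thus $D_\beta=D_{-\beta}$, and $t(D_\beta)=0$ exactly when $\beta$ is critical for $t$. Relations (1) imply
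$$f\phi_i=\phi_i\,(s_if),\qquad \phi_i^2=D_{\alpha_i}. \tag{3}$$
Conversely, (3) implies (1) for an operator $T_i$ on an $A$-module on which $\delta_{\alpha_i}$ is invertible. To see both statements, write $\delta=\delta_{\alpha_i}$ and $\bar f=s_if$. Then
$$f\phi_i-\phi_i\bar f=(fT_i-T_i\bar f-\kappa\,\partial_{\alpha_i}f)\,\delta .$$
When this vanishes for all $f$, the identity $\delta+\bar\delta=\delta\bar\delta=D_{\alpha_i}-\kappa^2$ gives
$$\phi_i^2=T_i\phi_i\bar\delta-\kappa\phi_i=(T_i^2-\kappa T_i-1)\,\delta\bar\delta+D_{\alpha_i}.$$

**Lemma 2.** *Let $(t,J)$ be a placed shape satisfying (S1). Then (2) defines an irreducible $\hat H$-module $V$ with one-dimensional weight spaces. The formula for $T_i$ is equivalent to*
$$\phi_iv_w=(wt)(e_{\alpha_i})\,v_{s_iw}\qquad(w\in\mathcal F^{(t,J)}), \tag{4}$$
*and this vector is zero exactly when $\alpha_i$ is critical for $wt$.*

*Proof.* Multiplying the formula for $T_iv_w$ by $(wt)(\delta_{\alpha_i})\neq0$ gives (4). The sets $R(w)$ and $R(s_iw)$ differ in the single root $\pm w^{-1}\alpha_i$, which is not singular for $t$ by (S1). Hence $s_iw\notin\mathcal F^{(t,J)}$ exactly when $\alpha_i$ is critical for $wt$. This proves the last assertion.

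The first relation in (3) is clear from (4). For the second, both sides kill $v_w$ if $\alpha_i$ is critical for $wt$. Otherwise both multiply $v_w$ by $(wt)(e_{\alpha_i}e_{-\alpha_i})$. So (1) holds.

By Lemma 1(a) the $v_w$ have distinct weights, so a nonzero submodule contains one of them. By (4) and Lemma 1(b) it contains all of them. ∎

## 3. The braid defect

Fix $i\ne j$, let $m$ be the order of $s_is_j$, and let $i_1,i_2,i_3,\dots$ be the sequence $i,j,i,\dots$. Put
$$\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r},\qquad \Phi_r=\phi_{i_r}\cdots\phi_{i_1},\qquad B=T_{i_m}\cdots T_{i_1},$$
with $\Phi_0=1$. A prime denotes the same object with $i$ and $j$ exchanged. The roots $\beta_1,\dots,\beta_m$ are those of $R_{ij}^+$ in angular order. Hence, whenever the indices lie between $1$ and $m$,
$$\beta'_r=\beta_{m+1-r},\qquad s_{\beta_p}\beta_{p-r}=-\beta_{p+r}. \tag{5}$$
We want to compute the action of the *braid defect* $\Delta=B-B'\in\hat H$.

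Let $L\subseteq\hat H$ be spanned by the products of elements of $A$ and fewer than $m$ letters $T_i,T_j$. By (1), the alternating words of length less than $m$ generate $L$ as a right $A$-module. Their images in $\tilde H$ are distinct elements $T_u$. So **$L$ is a free right $A$-module and maps injectively to $\tilde H$.**

Put $\Pi=\delta_{\beta_1}\cdots\delta_{\beta_m}$. Moving elements of $A$ to the right with (1) gives
$$\Phi_m\equiv B\,\Pi,\qquad \Phi_m'\equiv B'\,\Pi \pmod L, \tag{6}$$
where the factor $\phi_{i_r}$ of $\Phi_m$ contributes $\delta_{\beta_r}$.

**Lemma 3.** *In $\hat H$ we have $\Delta\Pi=\Phi_m-\Phi'_m$. In particular, the $\phi_i$ satisfy the braid relations in $\tilde H$.*

*Proof.* By (6), the element $\Phi_m-\Phi_m'-\Delta\Pi$ lies in $L$. So it suffices to show that its image $h$ in $\tilde H$ is zero. Let $w_0$ be the longest element of $W_{ij}$, and write $h=\sum T_uf_u$ with $u\in W_{ij}\setminus\{w_0\}$ and $f_u\in A$. Since $\Delta$ maps to zero, (3) gives $fh=h\,(w_0f)$ for all $f\in A$. Suppose $u$ has maximal length with $f_u\ne0$. Comparing coefficients of $T_u$ gives $u^{-1}f=w_0f$ for all $f$, so $u=w_0$, a contradiction. ∎

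Lemma 3 says nothing about $\Delta$ at a weight where $\Pi$ vanishes. The next lemma divides out a factor of $\Pi$.

**Lemma 4.** *Let $\gamma=\beta_p$, and suppose that $k=m+1-2p\geq0$. Put $g=D_{\beta_1}\cdots D_{\beta_{p-1}}$. Then*
$$\Delta\,\frac{\Pi}{\delta_\gamma}+\kappa\,\Phi'_k\,\partial_\gamma g\ \in\ \hat H\,\Phi_{p-1}+\hat H\,\Phi'_{m-p}.$$

*Proof.* Counting from the right, $\gamma$ corresponds to factor number $p$ of $\Phi_m$ and to factor number $m+1-p$ of $\Phi'_m$. Replace that factor $\phi_l$ by $T_l$, and call the resulting products
$$\Psi\in\hat H\,\Phi_{p-1},\qquad \Psi^*\in\hat H\,\Phi'_{m-p}.$$
We claim that
$$\Phi_m=\Psi\,\delta_\gamma-\kappa\,\Phi'_k\,g,\qquad \Phi'_m=\Psi^*\delta_\gamma-\kappa\,\Phi'_k\,(s_\gamma g). \tag{7}$$

Expand the chosen factor as $T_l\delta_{\alpha_l}-\kappa$. By (3), the first term gives $\Psi\delta_\gamma$ or $\Psi^*\delta_\gamma$. In the second term the factor is deleted, and its neighbours collapse in pairs by the rule
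$$\phi_{i_r}\Phi_r=D_{\alpha_{i_r}}\Phi_{r-1}=\Phi_{r-1}D_{\beta_r}$$
and its primed version. In each product $p-1$ pairs collapse. From $\Phi_m$ there remains $\phi_{i_m}\cdots\phi_{i_{2p}}\,g=\Phi'_k\,g$. From $\Phi'_m$ there remains, by (5),
$$\Phi'_k\,D_{\beta'_{k+1}}\cdots D_{\beta'_{m-p}}=\Phi'_k\,D_{\beta_{2p-1}}\cdots D_{\beta_{p+1}}=\Phi'_k\,(s_\gamma g).$$
This proves (7).

By (7) and Lemma 3, the element
$$E=\Delta\,\frac{\Pi}{\delta_\gamma}+\kappa\,\Phi'_k\,\partial_\gamma g-\Psi+\Psi^*$$
satisfies $E\delta_\gamma=0$. As in (6), we have $\Psi-\Psi^*\equiv\Delta\,(\Pi/\delta_\gamma)$ modulo $L$. Since $k<m$, it follows that $E\in L$. As $L$ is free over the domain $A$, we get $E=0$. ∎

**Proposition 5.** *Let $V$ be as in Lemma 2, and let $v=v_w$ be a basis vector, of weight $x=wt$. Then $\Delta v=0$ if and only if $x$ satisfies (S2) for the pair $i,j$.*

*Proof.* Throughout, "singular" and "critical" refer to $x$. The vector $\Phi_{r-1}v$ has weight $s_{i_{r-1}}\cdots s_{i_1}x$, whose value on $X^{\alpha_{i_r}}$ is $x(X^{\beta_r})$. Lemma 2 and (S1) therefore give the following facts, together with their primed versions.

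* **(i)** If one of $\beta_1,\dots,\beta_r$ is critical, then $\Phi_rv=0$. Otherwise $\Phi_rv=x(e_{\beta_1}\cdots e_{\beta_r})\,v_{s_{i_r}\cdots s_{i_1}w}\neq0$.
* **(ii)** If $\beta_r$ is singular, then $\Phi_{r-1}v=0$. By (i), some root preceding $\beta_r$ is then critical.

By (i), $\Phi_mv=\Phi'_mv$. If no $\beta_r$ is singular, then $x(\Pi)\neq0$, and Lemma 3 gives $\Delta v=0$, as required. From now on suppose that $\gamma=\beta_p$ is singular.

*No other root of $R_{ij}^+$ is singular.* Otherwise $x$ is fixed by two reflections in $W_{ij}$, and hence by a nontrivial rotation. If this rotation has even order, one of its powers negates every root of $R_{ij}$. Then all $x(X^{\beta_r})$ equal $\pm1$ and no $\beta_r$ is critical, contrary to (ii). If it has odd order, that order is $3$. Then three equally spaced lines among the $m\le6$ root lines are singular, so of any two adjacent root lines at least one is singular. This contradicts (S1) for the adjacent lines through $\alpha_i$ and $\alpha_j$.

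*The defect formula.* Exchanging $i$ and $j$ if necessary, assume that $k=m+1-2p\ge0$. By (ii), $\Phi_{p-1}v=\Phi'_{m-p}v=0$. Lemma 4 now gives
$$\boxed{\ \Delta v=-\,\frac{\kappa\;x(\partial_\gamma g)}{\prod_{r\ne p}x(\delta_{\beta_r})}\ \Phi'_k\,v.\ } \tag{8}$$

Let $a$ be the number of critical roots among $\beta_1,\dots,\beta_{p-1}$, and $b$ the number among $\beta_{2p},\dots,\beta_m$. By (ii), $a\ge1$. By (5) and $s_\gamma x=x$, there are also $a$ critical roots among $\beta_{p+1},\dots,\beta_{2p-1}$. So $R_{ij}^+$ has $2a+b$ critical roots in all.

By the primed version of (i), $\Phi'_kv\ne0$ if and only if $b=0$.

Next put $d(f)=x(\partial_\gamma f)$. Since $x(X^\gamma)=1$, we have $d(X^\lambda)=\langle\lambda,\gamma^\vee\rangle\,x(X^\lambda)$. Hence $d$ obeys the product rule $d(f_1f_2)=d(f_1)x(f_2)+x(f_1)d(f_2)$. Exactly $a$ factors $D_\beta$ of $g$ vanish at $x$, and for each of them
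$$d(D_\beta)=\pm\langle\beta,\gamma^\vee\rangle\,(q^2-q^{-2})\neq0,$$
because $s_\gamma\beta\ne\beta$ by (5). Since $a\geq1$, the product rule shows that $d(g)\neq0$ if and only if $a=1$.

Therefore $\Delta v\neq0$ if and only if $(a,b)=(1,0)$, that is, if and only if $2a+b<3$. ∎

Lemma 2 and Proposition 5 together show:

> (∗) For a placed shape satisfying (S1), the irreducible $\hat H$-module $V$ is an $\tilde H$-module if and only if the shape is skew.

In particular, part (a) of the Theorem is proved.

## 4. Proof of part (b)

Let $M$ be irreducible and calibrated.

**Step 1: every weight of $M$ satisfies (S1).** Suppose that $y(X^{\alpha_i})=1$ and $v\in M_y$. Let $\omega_i$ be the $i$-th fundamental weight, and put $f=X^{\omega_i}-y(X^{\omega_i})$. Then $fv=(s_if)v=0$ and $\partial_{\alpha_i}f=X^{\omega_i}$, so (1) gives
$$fT_iv=\kappa\,y(X^{\omega_i})\,v.$$
Thus $v$ lies in both the kernel and the image of the diagonalizable operator $f$, and $v=0$.

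Consequently $T_i=(\phi_i+\kappa)\delta_{\alpha_i}^{-1}$ on $M$. So a span of weight vectors that is stable under all the $\phi_i$ is a submodule.

**Step 2: the weights.** Fix any weight $x$ of $M$ and a nonzero $v\in M_x$. Put $F=\mathcal F^{(x,\emptyset)}$. Any two reduced words for $w\in W$ are related by braid moves. So by Lemma 3 the product $\phi_w$ of the $\phi_i$ along a reduced word is well defined. Put $\tilde v_w=\phi_wv\in M_{wx}$.

If $\ell(s_iw)>\ell(w)$ and $\beta=w^{-1}\alpha_i$, then
$$R(s_iw)=R(w)\sqcup\{\beta\},\qquad \phi_i\tilde v_w=\tilde v_{s_iw},\qquad \phi_i\tilde v_{s_iw}=x(D_\beta)\,\tilde v_w. \tag{9}$$
If this $\beta$ is singular for $x$, then $\tilde v_w=0$ by Step 1. Following a reduced word, we see that $\tilde v_u=0$ whenever $R(u)$ meets $Z(x)$. By Lemma 1(a), the nonzero vectors $\tilde v_u$ therefore have distinct weights.

Let $N$ be the span of the $\tilde v_w$ with $w\notin F$. In (9), a step from outside $F$ into $F$ must go from $s_iw$ to $w$, with $\beta$ singular or critical. In either case $x(D_\beta)\tilde v_w=0$. So $N$ is a submodule. It does not contain $v=\tilde v_1$, because the weights are distinct. Hence $N=0$.

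**Step 3: the basis.** For $w\in F$, the last equation of (9) and induction on length show that $\tilde v_w\ne0$. Put
$$v_w=\frac{\tilde v_w}{\prod_{\beta\in R(w)}x(e_\beta)}\quad(w\in F),\qquad v_w=0\quad(w\notin F).$$
The denominators are nonzero because no $\beta\in R(w)$ is critical. Since $D_\beta=e_\beta e_{-\beta}$ and $N=0$, equations (9) become
$$\phi_iv_w=(wx)(e_{\alpha_i})\,v_{s_iw}\qquad(w\in F,\ 1\le i\le n).$$
This is (4). The vectors $v_w$ with $w\in F$ are linearly independent and span a nonzero submodule, so they form a basis of $M$. Thus $M$ is the module $V$ of Lemma 2 for the shape $(x,\emptyset)$, which satisfies (S1) by Step 1. The braid relations hold on $M$, so this shape is skew by (∗). In particular, all weights of $M$ lie in $Wx$.

Finally, write $x=ut$ and define $J$ as in the Theorem. By Lemma 1(b), $w\mapsto wu$ is a bijection $F\to\mathcal F^{(t,J)}$. It preserves the weights, since $wx=wut$, and it commutes with the steps $w\to s_iw$. Hence $(t,J)$ is skew and $M\cong\tilde H^{(t,J)}$. For fixed $t$, different sets $J$ give disjoint sets of weights by Lemma 1(a), and therefore nonisomorphic modules. ∎

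## 5. Proof of part (c)

This part only compares two definitions. Let $q$ not be a root of unity. Both definitions require (S1), and both accept a weight with no singular root in $R_{ij}$. So let $x$ satisfy (S1) and have a singular root in $R_{ij}$.

The number of critical roots in $R_{ij}^+$ is constant on the orbit $W_{ij}x$, since it counts pairs $\pm\beta$. Some $y$ in this orbit has $\alpha_i$ or $\alpha_j$ singular. Take any such $y$, and let $z$ be its value on the other simple root. The values of $y$ on $R_{ij}^+$, omitting the singular simple root, are as follows.

| Type | Singular simple root | Values |
|---|---|---|
| $A_1\times A_1$ | either | $z$ |
| $A_2$ | either | $z,\ z$ |
| $C_2$ | long | $z,\ z^2,\ z$ |
| $G_2$ | long | $z,\ z^3,\ z^2,\ z^3,\ z$ |
| $C_2$ | short | $z,\ z,\ z$ |
| $G_2$ | short | $z,\ z,\ z^2,\ z,\ z$ |

As $q$ is not a root of unity, at most one positive integer $r$ has $z^r\in\{q^2,q^{-2}\}$. So three or more critical roots occur exactly in the last two rows, with $z=q^{\pm2}$. In these types the longest element of $W_{ij}$ negates all roots of $R_{ij}$, so we may arrange that $z=q^2$. This is the definition of calibratable. ∎
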